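# Limits on the growth and decay of vortex clustering in two-dimensional Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nearest-neighbor measure of vortex clustering introduced by White, Barenghi and Proukakis is limited by the entropy of the initial state. The limits hold at all times, in any trap, and for any conservative point-vortex dynamics. One bound applies to every vortex number and extends to pair annihilation. For many vortices we find the best possible ceiling. It holds for almost all neighbor counts and, as a time average, for each fixed count when the vortices diffuse arbitrarily weakly. In a periodic box, energy conservation also supplies a floor, so large clusters never dissolve. For weakly polarized states, a *decline* of clustering forces the energy toward larger scales. No ergodic hypothesis or mean-field equation is used.

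## I. INTRODUCTION

In classical two-dimensional turbulence, energy moves to large scales because enstrophy is conserved along with it [1,2]. Quantized point vortices have infinite enstrophy, so this argument does not apply to them directly. The usual guide is instead Onsager's statistical theory [3], in which high-energy equilibria consist of large like-signed clusters. Growth of clustering has therefore become a standard sign of an inverse cascade in Bose–Einstein condensates [4].

White, Barenghi and Proukakis [5] made this test quantitative. They introduced $C_B$, the fraction of like-signed vortices among the $B$ nearest neighbors of a vortex. In simulations of a condensate stirred by a paddle, $C_B$ did not grow after the stirring ended. They concluded that clusters reflect the preparation, and found no evidence of an inverse cascade. Later simulations showed that pair annihilation can generate clusters [6], less visibly in harmonic traps [7], and identified an enstrophy cascade in the point-vortex gas [8]. Giant clusters have been observed [9], as has relaxation to equilibrium [10], and nearest-neighbor sign correlations remain in use as a diagnostic [11].

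Theory has concentrated on equilibrium ensembles [12,13] and on mean-field limits over bounded times [14]. Applying the ensembles to a stirred gas requires ergodicity, which can fail for point vortices [15]. We know of no earlier bound on $C_B$ that holds throughout the evolution.

In this paper we derive such bounds. They turn the absence of growth reported in Ref. [5] into a theorem for point vortices, with a sharp constant. They also show that this absence is no evidence against an inverse cascade.

Several ingredients are established. That entropy acts as enstrophy at weak polarization, and that the most condensed state has the least enstrophy, is known in continuum theory [16]. We borrow entropy methods from hydrodynamic limits [17], a random-ordering argument from combinatorics [18], and the entropy-increment argument [19]. We first describe the model and three preparations, then analyze clustering in small and large systems.

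## II. VORTEX MODEL

We consider $N$ vortices with positions $z_j$ and signs $s_j=\pm1$. The condensate lies within the unit square, and its density $\rho$ is bounded with $\int\rho=1$. The equations of motion are

$$
s_j\,\rho(z_j)\,\dot z_j=\nabla_j^{\perp}\mathcal H .\tag{1}
$$

The Hamiltonian $\mathcal H$ is arbitrary and may depend on time. It can include images, precession in a trap, and an imposed stirring flow. Sound is not included. We assume that the flow exists for almost every initial state, as is known for the periodic box [20].

Let $P_0$ be the *random gas*, in which positions are independent with density $\rho$ and signs are independent and fair. Equation (1) preserves $P_0$. Hence the *entropy deficit* per vortex of a preparation $P$,

$$
D=\frac1N\,\mathrm{Ent}(P|P_0),\qquad \mathrm{Ent}(P|P')=\int\ln\frac{dP}{dP'}\,dP,\tag{2}
$$

is conserved.

For statements about $N\to\infty$, we say that a family of preparations has deficit $D$ if $P(dP/dP_0>e^{N(D+\epsilon)})\to0$ for every $\epsilon>0$. The law $P_t$ at time $t$ then satisfies

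$$
P_t(\mathcal A)\le e^{N(D+\epsilon)}P_0(\mathcal A)+o(1),\tag{3}
$$

where $o(1)$ does not depend on the event $\mathcal A$, on $t$ or on $\mathcal H$. "With high probability" will mean with probability tending to one, uniformly in $t$ and $\mathcal H$. Such a statement holds during all but a vanishing expected fraction of any time interval, however long.

Let $\mathcal N_B(i)$ be the set of the $B<N$ nearest neighbors of vortex $i$. We write

$$
c_B=2C_B-1=\frac1{NB}\sum_{i}\sum_{j\in\mathcal N_B(i)}s_is_j .\tag{4}
$$

We omit the edge correction and distance cutoff of Ref. [5]. The cutoff can only lower $C_B$.

The bounds involve the binary entropy deficit

$$
I(m)=\frac{1+m}2\ln(1+m)+\frac{1-m}2\ln(1-m)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)} .
$$

Define $\Psi$ by

$$
\Psi(I(m))=m^2,\qquad \Psi(D)=1\ \text{ for } D\ge\ln2 .\tag{5}
$$

The series shows that $I$ is convex in $m^2$. Thus $\Psi$ is concave and nondecreasing, with slope at most 2. Below, $b$ denotes an absolute constant that may change from line to line. Standard entropy and concentration inequalities are taken from Ref. [21].

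## III. VORTEX PREPARATION

The results apply to general preparations, but independent vortices give useful examples. Draw each vortex from the law $\rho(z)n(z)[1+s\,m(z)]/2$, where the relative density $n$ and the polarization $m$ are bounded and piecewise continuous. Then

$$
D=\int\rho\,n\,[\ln n+I(m)],
$$

in both senses given above. For each fixed $B$, the initial value of $c_B$ converges as $N\to\infty$ to [22]

$$
c(0)=\int\rho\,n\,m^2 .\tag{6}
$$

For evenly spread vortices in a uniform condensate, this is proportional to the enstrophy of the mean vorticity.

#### Case I: Random gas

Here $n=1$ and $m=0$, so $D=c(0)=0$.

#### Case II: Evenly spread clusters

Here $n=1$ and $m\ne0$. Since $I(m)\le m^2/2+(\ln2-\frac12)m^4$,

$$
\Psi(D)\le c(0)+(2\ln2-1)\int\rho\,m^4 .\tag{7}
$$

If $|m|=\mu$ is constant, then $\Psi(D)=\mu^2=c(0)$ exactly, whatever the sizes and shapes of the clusters.

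#### Case III: Unevenly spread random signs

In a circular trap take $m=0$, with $n=1+\mu$ in the upper half and $n=1-\mu$ in the lower half. Then $D=I(\mu)$ and $c(0)=0$.

Rigid rotation of the two signs in opposite directions is a flow of the form (1), and idealizes precession in a trap. After a quarter turn it gives $n=1$ and $|m|=\mu$. The clustering has then risen from zero to $\Psi(D)$.

## IV. CLUSTERING ANALYSIS

### A. Small systems and annihilation

**Theorem 1.** *For all $N>B\ge1$ and all $t$,*

$$
I\big(\langle c_B(t)\rangle\big)\le\frac{B+1}{B}\,D .\tag{8}
$$

*Moreover, for $0\le x\le1$,*

$$
P_0(c_B\ge x)\le\exp\Big[-\frac{NB}{B+1}I(x)\Big].\tag{9}
$$

*Proof.* Condition on the positions, and let $S$ denote Shannon entropy. Reveal the signs in a uniformly random order. By the chain rule,

$$
N\ln2-S(s_1,\dots,s_N)=\sum_i\big[\ln2-S(s_i\,|\,\text{earlier signs})\big].
$$

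Every term is nonnegative. Each $j\in\mathcal N_B(i)$ comes first in $\mathcal N_B(i)\cup\{i\}$ with probability $1/(B+1)$. In that event,

$$
S(s_i\,|\,\text{earlier signs})\le S(s_i|s_j)\le S(s_is_j)=\ln2-I(\langle s_is_j\rangle).
$$

Averaging over the order and using convexity gives

$$
N\ln2-S\ge\frac1{B+1}\sum_i\sum_{j\in\mathcal N_B(i)}I(\langle s_is_j\rangle)\ge\frac{NB}{B+1}I(\langle c_B\rangle).
$$

The average of the left side over positions is at most $ND$, so convexity gives Eq. (8).

For Eq. (9), apply Eq. (8) to $P_0$ conditioned on $c_B\ge x$. The relative entropy of this law is $-\ln P_0(c_B\ge x)$. ∎

For example, a random gas of 100 vortices shows $C_4\ge0.7$ with probability below $1.5\times10^{-3}$, in any trap and at any given time after any stirring of the form (1).

Now suppose that opposite vortices are removed when their separation reaches $\xi$, as in Ref. [6]. For one opposite pair, let $\varphi$ bound the inward flux of $\rho(z)\rho(z')\,dz\,dz'$ through the surface $|z-z'|=\xi$, uniformly in time and in the other vortices. Put $\Lambda=N^2\varphi/4$.

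**Corollary.** *Suppose that initially $P\le AP_0$ for a constant $A$, and that no opposite pair is closer than $\xi$. If $N-2k>B$, the probability that exactly $k$ pairs have been lost by time $t$ and that $c_B(t)\ge x$ is at most*

$$
A\,\frac{(\Lambda t)^k}{k!}\exp\Big[-\frac{(N-2k)B}{B+1}I(x)\Big].\tag{10}
$$

*Proof.* Let $a_k(t)$ bound the density of the survivors, on the event of $k$ losses, relative to the random gas of $N-2k$ vortices. Between removals the flow preserves this density, so we may take $a_0=A$.

There are at most $N^2/2$ labeled pairs, and each has opposite signs with reference probability $1/2$. Integrating out the removed pair therefore feeds the next sector at a rate of at most $\Lambda a_k$. Hence we may take $a_{k+1}=\Lambda\int_0^ta_k$, which gives $a_k=A(\Lambda t)^k/k!$. Now use Eq. (9). ∎

We can estimate $\Lambda$ in a periodic box, with $\hbar/m_{\rm atom}=1$ and $\xi\le1/4$. The two members of an opposite pair induce equal velocities on each other. A third vortex at distance $r>2\xi$ induces a relative velocity of at most $b\xi/r^2$, and smaller distances contribute at most $b\xi$ after integration. Thus

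$$
\varphi\le bN\xi^2\ln(1/\xi),\qquad \Gamma\equiv\Lambda/N\le bN^2\xi^2\ln(1/\xi).
$$

Summing Eq. (10) shows that, for $N>2B$, the probability that at least half the vortices survive and $c_B\ge x$ is at most $A\,e^{N(\Gamma t-x^2/8)}$. Before half its vortices are lost, a large dilute random gas therefore needs a time of order at least $x^2/\Gamma$ to reach a level $x$.

### B. The sharp ceiling

For small $D$, Theorem 1 allows $c_B$ of order $\sqrt D$. Clustering that persists over a range of scales obeys a stronger bound, of order $D$.

We say that a statement holds for *almost all $B$* if the exceptional values satisfy $\sum1/B\le K$. The exceptional set may depend on the configuration. The constant $K$ may depend on the tolerance $\epsilon$ and on the parameters of the preparation, but not on $N$ or $t$.

Since $\sum_{B<N}1/B\sim\ln N$, a bound for almost all $B$ also applies asymptotically to the scale-averaged measure

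$$
\bar c=\sum_{B<N}\frac{c_B}{B}\Big/\sum_{B<N}\frac1B .
$$

**Theorem 2.** *Let the preparation have deficit $D$, and let $\epsilon>0$. With high probability,*

$$
c_B(t)\le\Psi(D)+\epsilon\quad\text{for almost all }B.\tag{11}
$$

*No smaller function of $D$ can replace $\Psi$.*

*Proof.* At level $l$, divide the unit square into squares of side $2^{-l}$. Give each vortex mass $1/N$ and spread it evenly over its square. This defines densities $f_l^\pm$ for the two signs. Put $n_l=f_l^++f_l^-$ and $m_l=(f_l^+-f_l^-)/n_l$, and define

$$
Q_l=\int n_lm_l^2,\qquad J_l=\int n_lI(m_l),\qquad S_l=\int n_l\ln n_l+J_l .
$$

By Jensen's inequality, $Q_l$ and $S_l$ are nonnegative and nondecreasing in $l$, and $Q_l\le\Psi(J_l)$.

Let $l_*$ be the largest level with $4^{l_*}\le\delta N$. For small enough $\delta$, there are at most $e^{\epsilon N}$ patterns of occupation numbers by square and sign at this level.

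Under $P_0$, a pattern has probability at most $e^{-NX}$, where $X$ is its relative entropy with respect to the expected pattern. We have both $X\ge J_{l_*}$ and $X\ge S_{l_*}-\ln\sup\rho$. Equation (3) therefore gives, with high probability,

$$
J_{l_*}\le D+3\epsilon,\qquad S_{l_*}\le K_0\equiv D+3\epsilon+\ln\sup\rho .\tag{12}
$$

We now use the following deterministic fact, proved in Appendix A.

**Lemma 1.** *Given $\epsilon$ and $K_0$, there are an integer $q$ and $\eta>0$ with the following property. If $l\ge q$, $S_{l+q}\le K_0$ and $S_{l+q}-S_{l-q}\le\eta$, then*

$$
|c_B-Q_{l-q}|\le\epsilon\quad\text{whenever}\quad4^{-l}\le B/N<4^{1-l}.
$$

The increments $S_{l+q}-S_{l-q}$, for $q\le l\le l_*-q$, sum to at most $2qK_0$. At most $2qK_0/\eta$ of them exceed $\eta$. The number of relevant levels outside this range is also bounded independently of $N$. Each level contributes at most $1+\ln4$ to $\sum1/B$.

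Thus, for any fixed $l_0$ and almost all $B$,

$$
|c_B-Q_l|\le\epsilon\quad\text{for some } l\text{ with } l_0\le l\le l_* .\tag{13}
$$

Since $Q_l\le Q_{l_*}\le\Psi(D)+6\epsilon$, Eq. (11) follows after redefining $\epsilon$.

For sharpness, take Case II with $|m|=\mu$, or the final state of Case III. For large fixed $l_0$, the law of large numbers gives $Q_{l_0}\ge\mu^2-\epsilon$ with high probability. Equation (13) then gives $c_B\ge\Psi(D)-2\epsilon$ for almost all $B$. ∎

Some exceptions are unavoidable. Give the sign product of each mutual nearest-neighbor pair a small bias $x$. This makes $c_1$ of order $x$, at a cost $D$ of order only $x^2$.

### C. A fixed number of neighbors

Measurements use small $B$, such as 2 and 4 in Ref. [5]. Exceptions of the kind just described are removed by any weak diffusion of the vortices, an effect included in the model of Ref. [10].

Let the condensate be a convex planar region, and let $\rho$ be log-concave. Uniform and harmonic Thomas–Fermi profiles both qualify. Consider

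$$
dz_j=v_j\,dt+\nu\nabla\ln\rho(z_j)\,dt+\sqrt{2\nu}\,dW_j,\tag{14}
$$

with reflection at the boundary and independent Brownian motions $W_j$. The term $\nu\nabla\ln\rho$ makes the diffusion preserve $P_0$. The velocities $v_j$ are any smooth field that preserves $P_0$, such as Eq. (1) with regularized cores. Our bound does not depend on the regularization.

**Theorem 3.** *For all $N>B\ge1$, all $\nu,T>0$, and initial deficit $D$,*

$$
\frac1T\int_0^T\langle c_B(t)\rangle\,dt\le\Psi(D)+b\Big(\frac{BD}{N\nu T}\Big)^{1/4}+b\Big(\frac BN\Big)^{1/2}.\tag{15}
$$

For fixed $B$ and $D$, the errors vanish when $N\to\infty$ and $N\nu T\to\infty$. A vortex need only diffuse over many inter-vortex spacings during the whole observation, so $\nu$ may tend to zero. The ceiling is again sharp: take Case II with $|m|=\mu$, $v_j=0$ and $\nu T=N^{-1/2}$.

*Proof.* Define the Fisher information

$$
F(P)=\sum_j\int\Big|\nabla_j\ln\frac{dP}{dP_0}\Big|^2dP .
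$$

The drift does not change the entropy, so $\frac{d}{dt}\mathrm{Ent}(P_t|P_0)=-\nu F(P_t)$. By convexity, the time-averaged law $\bar P$ has deficit at most $D$ and satisfies $F(\bar P)\le ND/(\nu T)$.

*Step 1: localize the neighbors.* Let $r_i$ be the distance from vortex $i$ to its $B$th neighbor. Any point lies in at most $6B$ of the open discs with centers $z_i$ and radii $r_i$. Likewise, any vortex is a neighbor of at most $6B$ others. These facts follow by dividing the plane into $60^\circ$ sectors about the point [23]. In particular $\sum_ir_i^2\le bB$.

Impose a randomly shifted square grid of spacing $h\le1$. It cuts disc $i$ with probability at most $4r_i/h$. We can therefore fix a shift for which the mean fraction of cut discs under $\bar P$ is at most $b\sqrt{B/N}/h$.

Define $c'$ as in Eq. (4), but seek neighbors only within the same cell. Cells with at most $B$ vortices contribute zero. Uncut discs give identical terms in $c_B$ and $c'$, so

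$$
\langle c_B\rangle_{\bar P}\le\langle c'\rangle_{\bar P}+b\sqrt{B/N}/h .
$$

*Step 2: mix within cells.* Obtain $P'$ from $\bar P$ by keeping the cell and sign of each vortex, and redrawing its position from $\rho$ restricted to that cell.

A log-concave measure on a convex set of diameter $d$ satisfies a logarithmic Sobolev inequality with constant at most $bd^2$ [24]. Products of such measures satisfy it with the same constant. Conditioning on cells and signs gives

$$
\mathrm{Ent}(\bar P|P')\le bh^2F(\bar P).
$$

Moving one vortex within its cell changes its own term in $Nc'$ by at most 2. It changes at most $12B$ other terms, each by at most $2/B$. The bounded-differences inequality and the entropy inequality therefore give

$$
\langle c'\rangle_{\bar P}-\langle c'\rangle_{P'}\le b\sqrt{\mathrm{Ent}(\bar P|P')/N}\le bh\sqrt{D/(\nu T)} .
$$

*Step 3: use exchangeability.* Suppose cell $a$ holds $N_a>B$ vortices with mean sign $m_a$. Under $P'$ their positions are exchangeable. A neighboring pair thus has mean sign product

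$$
\frac{N_am_a^2-1}{N_a-1}\le m_a^2 .
$$

Put $J=N^{-1}\sum_aN_aI(m_a)$, summed over all cells. This has the same law under $\bar P$ and $P'$, and Jensen's inequality gives $\langle c'\rangle_{P'}\le\Psi(\langle J\rangle_{\bar P})$.

Under $P_0$, given the positions, each of the $N_a+1$ values of $m_a$ has probability at most $e^{-N_aI(m_a)}$. The conditional mean of $e^{NJ}$ is therefore at most $\prod_a(N_a+1)$. There are at most $9/h^2$ cells, so

$$
\sum_a\ln(N_a+1)\le\sum_a\sqrt{N_a}\le3\sqrt N/h .
$$

The entropy inequality yields $\langle J\rangle_{\bar P}\le D+3/(h\sqrt N)$.

Combining the three steps, and using that $\Psi$ has slope at most 2,

$$
\langle c_B\rangle_{\bar P}\le\Psi(D)+b\sqrt{B/N}/h+bh\sqrt{D/(\nu T)} .
$$

The choice $h=\min\{1,(B\nu T/ND)^{1/4}\}$ gives Eq. (15). ∎

### D. The floor and the direction of energy transfer

We return to conservative motion, now in the unstirred periodic unit box. The conserved energy is

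$$
H=\frac1{2N^2}\sum_{i\ne j}s_is_jG(z_i-z_j),\qquad G(z)=\sum_{k\ne0}\frac{e^{ik\cdot z}}{k^2},
$$

with $k\in2\pi\mathbb Z^2$. Suppose that initially $H\to E>0$ in probability, as it does in Case II for any nonconstant $m$. We define the integral length scale $\lambda$ of the flow by

$$
\lambda(t)^2=\frac1{2E}\sum_{k\ne0}\frac{|\omega_k|^2}{k^4},\qquad\omega_k=\frac1N\sum_js_je^{-ik\cdot z_j}.
$$

This is the energy-weighted mean of $k^{-2}$.

**Theorem 4.** *Let the preparation have deficit $D>0$, and let $\epsilon>0$. With high probability, $\lambda(t)^2\le(2\pi)^{-2}+\epsilon$ and*

$$
c_B(t)\ge\frac{2E}{\lambda(t)^2+b(\sqrt D+D)}-\epsilon\quad\text{for almost all }B.\tag{16}
$$

*In particular, the clustering stays above a positive constant at all times.*

*Proof.* The first task is to exclude storage of the energy in very tight groups of vortices. Let

$$
E_\tau=\frac12\sum_{k\ne0}e^{-\tau k^2}\frac{|\omega_k|^2}{k^2}.
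$$

Appendix B proves the following.

**Lemma 2.** *For every sufficiently small fixed $\tau>0$, we have $|E_\tau-E|\le\epsilon$ with high probability.*

Since $|\omega_k|\le1$ and $k\ge2\pi$,

$$
2E\lambda^2\le\frac{2E_\tau}{4\pi^2}+\sum_{k\ne0}\frac{1-e^{-\tau k^2}}{k^4}.
$$

The last sum vanishes as $\tau\to0$, which proves the bound on $\lambda$.

Now consider the smoothed stream function $\psi=\sum_{k\ne0}e^{-\tau k^2}\omega_ke^{ik\cdot z}/k^2$. It satisfies

$$
\frac1N\sum_js_j\psi(z_j)=2E_\tau,\qquad\int\psi^2\le2E\lambda^2,\qquad\int|\nabla\psi|^2\le2E_\tau .
$$

Its gradient is bounded by a constant depending only on $\tau$. Hence there is an $l_0$ such that, for all $l\ge l_0$,

$$
2E_\tau-\epsilon\le\int n_lm_l\psi\le Q_l^{1/2}\Big(\int n_l\psi^2\Big)^{1/2}.\tag{17}
$$

Trudinger's inequality [25] states that $\int e^u\le b$ for $u=\alpha\psi^2/\int|\nabla\psi|^2$, where $\alpha>0$ is an absolute constant and $\psi$ has zero mean. For $0<\theta\le1$, Young's inequality gives

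$$
(n_l-1)\theta u\le(n_l\ln n_l-n_l+1)+\theta^2e^u .
$$

Integrating and choosing $\theta=\min(1,\sqrt{S_l})$, we obtain

$$
\int n_l\psi^2\le2E\lambda^2+2bE_\tau\big(\sqrt{S_l}+S_l\big).
$$

By Eq. (12), $S_l\le D+3\epsilon$ for $l\le l_*$. Insert these bounds and Lemma 2 into Eq. (17), and apply Eq. (13). Equation (16) follows after redefining $\epsilon$. ∎

To interpret the result, take Case II with a fixed zero-mean pattern of small amplitude $\mu$. Then $D=O(\mu^2)$. The mean-square wavenumber of the initial energy spectrum is $k_f^2=c(0)/2E$. Theorems 2 and 4 give, for almost all $B$ and up to the arbitrarily small $\epsilon$,

$$
\frac{4\pi^2}{k_f^2}\,[1-O(\mu)]\le\frac{c_B(t)}{c(0)}\le1+O(\mu^2),\tag{18}
$$

$$
\lambda(t)^2\ge\frac{c(0)}{c_B(t)}\,\frac1{k_f^2}-O(\mu).\tag{19}
$$

Both ends of Eq. (18) are sharp as $\mu\to0$, given only the energy and the bound on the deficit. The initial pattern attains the upper end. A pattern with the same energy in the lowest Fourier shell attains the lower end.

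Equations (18) and (19) are a version of Fjørtoft's theorem [1] for quantized vortices, valid for unlimited times. They have three consequences at weak polarization:

- The energy cannot move as a whole to smaller scales, since $\lambda$ cannot fall appreciably below $1/k_f$.
- A pattern with a single wavenumber starts with $\lambda=1/k_f$. If its clustering falls by some factor, $\lambda^2$ must grow by at least that factor, to leading order.
- A completed inverse cascade, with all the energy in a smooth lowest-shell pattern, has the *least* clustering compatible with that energy.

## V. CONCLUSION

We have obtained two kinds of result.

- **Entropy limits the growth of clustering.** Theorem 1 applies at every vortex number, and its corollary includes annihilation. Theorems 2 and 3 give the sharp ceiling $C_B\le[1+\Psi(D)]/2$. For evenly spread clusters of constant polarization magnitude, this ceiling equals the initial value.
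- **Energy limits its decay.** In a periodic box, large clusters never dissolve. At weak polarization, a decline of clustering forces an inverse transfer of energy.

Clustering beyond the ceiling thus requires a process outside the model, such as nucleation, vortex loss or friction. Clustering below it can grow by using order already present, as Case III shows. Growth of $C_B$ is not a necessary sign of an inverse cascade; the quantity to follow is the length $\lambda$, which needs only the same vortex positions and signs.

These are results about point vortices. They agree with the absence of growth in Ref. [5], but do not cover the sound and vortex loss of those Gross–Pitaevskii simulations. The ceiling is uninformative when $D\ge\ln2$. The floor is proved for the periodic box and almost all $B$. It shows what a decline of clustering implies, but not that a decline must occur.

## APPENDIX A: NEIGHBORS AND COARSE-GRAINED POLARIZATION

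We prove Lemma 1. Put $\sigma=2^{-l}$, so that $\sigma^2\le B/N<4\sigma^2$. Call the squares of level $l-q$ coarse and those of level $l+q$ fine.

The increment $S_{l+q}-S_{l-q}$ is the relative entropy of the fine densities with respect to the coarse ones. Pinsker's inequality gives

$$
\sum_\pm\int|f^\pm_{l+q}-f^\pm_{l-q}|\le\sqrt{2\eta}.
$$

Fix $R>1$. Call a coarse square *good* if its density lies in $[1/R,R]$ and its contribution to this sum is at most $2^{-q}\sigma^2$. The other squares hold a fraction of the vortices of at most

$$
\frac1R+\frac{K_0+1}{\ln R}+R\,8^q\sqrt{2\eta}.\tag{A1}
$$

The three terms count squares with low density, high density and a large contribution, respectively. For the third, there are at most $2^q\sqrt{2\eta}/\sigma^2$ such squares, each of mass at most $R4^q\sigma^2$.

Consider a good square with coarse densities $f^\pm$ and polarization $m$, and put $\gamma=R^{3/2}2^{-q}$. Take any open or closed disc of radius $0\le r\le2\sqrt R\,\sigma$ inside it. The fine squares that meet its boundary have total area at most $b\sqrt R\,2^{-q}\sigma^2$. The vortex mass of each sign in the disc is therefore

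$$
\pi r^2f^\pm+O(\gamma\sigma^2).\tag{A2}
$$

The same comparison shows that only a fraction $O(\gamma)$ of the square's vortices lie within $2\sqrt R\,\sigma$ of its edge.

Around any other vortex of the square, the disc of radius $2\sqrt R\,\sigma$ has mass at least $[4\pi-O(\gamma)]\sigma^2$. For small $\gamma$ this exceeds $8\sigma^2>(B+1)/N$, so the disc contains all $B$ neighbors.

Apply Eq. (A2) at the $B$th-neighbor distance, and at $r=0$ to remove the central vortex. The neighbors then have mean sign $m+O(\gamma)$. Multiplying by $s_i$ and summing, the square contributes its mass times $m^2+O(\gamma)$ to $c_B$.

Thus $|c_B-Q_{l-q}|$ is at most $O(\gamma)$ plus twice the expression (A1). Choosing $R$ large, then $q$ large, and then $\eta$ small proves the lemma. ∎

## APPENDIX B: ENERGY AT SMALL SCALES

We prove Lemma 2. Fix a large level $l$, and put $h=2^{-l}$ and $K_1=D+3$.

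The counting argument leading to Eq. (12) gives $P_0(S_l>K_1)\le e^{-N(D+2)}$ for large $N$. A square of mass $x$ forces $S_l\ge xl\ln4-\ln2$. If $S_l\le K_1$, every square therefore holds at most $xN$ vortices, where

$$
x=\frac{K_1+1}{l\ln4}.
$$

Condition on such an assignment of squares and signs. Under $P_0$, the positions are then independent and uniform in their squares.

Join two vortices if their squares coincide or touch. This graph has degree less than $9xN$, so greedy coloring splits its edges into at most $\Delta=\lceil18xN\rceil$ matchings. Put

$$
Y=\sum_{i<j}\ln_+(h/r_{ij}),
$$

where $r_{ij}$ is the separation and $\ln_+=\max(\ln,0)$. Only joined pairs contribute.

Pairs in a matching are independent, and each satisfies $\langle\max(1,h/r_{ij})\rangle\le1+\pi$. Hölder's inequality over the matchings gives

$$
\langle e^{Y/\Delta}\rangle\le(1+\pi)^{N/2}<e^N .
$$

Hence $Y\le K_1\Delta N$ except with conditional probability $e^{-N(D+2)}$. By Eq. (3), with high probability,

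$$
Y/N^2\le19K_1x .\tag{B1}
$$

We choose $l$ so large that the right side is at most $\epsilon/3$.

Let $G_\tau$ be $G$ with its Fourier coefficients multiplied by $e^{-\tau k^2}$. Then $G-G_\tau=\int_0^\tau(p_u-1)\,du$, where $p_u$ is the periodic heat kernel. The nearest image contributes at most $(4\pi)^{-1}\ln(1+4\tau/r^2)$. The other images contribute a uniformly vanishing amount as $\tau\to0$. For fixed $h$ and all sufficiently small $\tau$, it follows that

$$
|G-G_\tau|\le\frac1{2\pi}\ln_+(h/r)+\frac\epsilon3 .
$$

Finally,

$$
H-E_\tau=\frac1{2N^2}\sum_{i\ne j}s_is_j(G-G_\tau)(z_i-z_j)-\frac{G_\tau(0)}{2N}.
$$

Together with Eq. (B1), this gives $|H-E_\tau|\le\epsilon/2$ with high probability. Since $H$ is conserved and converges in probability to $E$, the lemma follows. ∎
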